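# Polish groups, anafunctors and Borel cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Borel cohomology of a Polish group, in every degree and for every Polish module, is sheaf cohomology for the site of Polish spaces and open surjections. As with anafunctors, a discontinuous choice is traded for a continuous map on a cover. This removes local compactness from the comparison theorems of Wigner and Austin–Moore, and identifies Moore's cohomology of locally compact groups with condensed cohomology. We also show that the theories of Moore and Segal differ on a contractible module.

## 1. Introduction

By a classical theorem of Banach and Pettis, a Borel homomorphism between Polish groups is continuous. One degree higher this fails. A Borel section of $\mathbb R\to\mathbb R/\mathbb Z$ gives an integer-valued 2-cocycle on the circle which is not cohomologous to a continuous one. For this reason Mackey and Moore built the cohomology of topological groups from Borel cochains.

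Let $G$ be a Polish group and $A$ a *Polish $G$-module*, that is, an abelian Polish group with a jointly continuous action of $G$ by automorphisms. Write $H^n_{\rm Bor}(G,A)$ for the cohomology of the complex of equivariant Borel maps $G^{n+1}\to A$, and $H^n_{\rm cts}(G,A)$ for that of the continuous ones.

The *comparison problem* asks for a description of $H^n_{\rm Bor}$ in terms of continuous data. Above degree two, the answers known to us require $G$ to be locally compact, and even then they restrict the group or the module. They leave three questions. Is Borel cohomology a sheaf cohomology in general? Do the comparison theorems hold without local compactness? Does Borel cohomology agree with Segal's theory wherever both are defined? We answer the first two positively and the third negatively.

The method is that of anafunctors [Makkai 1996, Bartels 2006, Roberts 2012]. When a cover has no section, one keeps the cover as part of the data, and works with spans whose left leg is a weak equivalence for a suitable pretopology. Here the right pretopology is the one, denoted $J$, generated by the open surjections of Polish spaces. Let $H^n_J(G,A)$ be the cohomology of the classifying topos of $G$ over this site.

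**Theorem 1.1.** *For every Polish group $G$, every Polish $G$-module $A$ and every $n\geq0$, there is an isomorphism $H^n_J(G,A)\cong H^n_{\rm Bor}(G,A)$, natural in $A$.*

The proof shows that every Borel cocycle is continuous on a projective resolution made of generic tuples in $G$. No measure on $G$ is needed.

The pretopology $\mathcal O$ of open covers gives groups $H^n_{\mathcal O}(G,A)$, the sheaf cohomology of the nerve of $G$. Say that $A$ is of *Lie type* if it has an open subgroup isomorphic to $V/\Gamma$, with $V$ a separable Fréchet space and $\Gamma$ a discrete subgroup. Countable discrete groups and tori are examples.

**Theorem 1.2.** *Let $G$ be any Polish group and $A$ a Polish $G$-module.*

1. *If $A$ is a Fréchet space, or if $G$ is zero-dimensional, then $H^*_{\rm cts}(G,A)\to H^*_{\rm Bor}(G,A)$ is an isomorphism.*
2. *If $A$ is of Lie type, then $H^*_{\mathcal O}(G,A)\cong H^*_{\rm Bor}(G,A)$.*
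3. *If $G$ is locally contractible and $A$ is countable and discrete with trivial action, then $H^*_{\rm Bor}(G,A)$ is the singular cohomology $H^*(BG;A)$.*

For locally compact groups there is a second description, valid for all modules.

**Theorem 1.3.** *If $G$ is a locally compact Polish group and $A$ is any Polish $G$-module, then Moore's groups $H^*_{\rm Bor}(G,A)$ are isomorphic to the condensed cohomology groups $H^*_{\rm cond}(G,A)$.*

Open covers, on the other hand, do not suffice even for compact abelian groups and contractible modules.

**Theorem 1.4.** *Let $G=(\mathbb R/\mathbb Z)^{\mathbb N}$. There is a separable, completely metrisable topological vector space $A$, with trivial action, such that $H^2_{\rm cts}(G,A)\to H^2_{\rm Bor}(G,A)$ is not surjective. For this module $H^*_{\rm cts}$ agrees with $H^*_{\mathcal O}$ and with Segal's cohomology.*

Section 2 discusses earlier work. Sections 3 to 5 set up the site, its cohomology and the generic resolutions. Theorem 1.1 is proved in section 6, and Theorems 1.2 and 1.3 in section 7. Section 8 gives examples and proves Theorem 1.4. An appendix contains three lemmas on perfect maps.

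## 2. Borel cohomology in context

For locally compact $G$, Moore showed that Borel cochains may be taken modulo null sets, and that the theory is effaceable by modules of measurable functions [Moore 1976]. Wigner compared it with continuous cohomology for zero-dimensional $G$, and with the sheaf cohomology of the nerve for finite-dimensional $G$ and suitable modules [Wigner 1973].

The strongest results we know are those of [Austin-Moore 2013]. For locally compact $G$ they identify Borel cohomology with continuous cohomology when $A$ is Fréchet. They identify it with the sheaf theory and with the theory of [Segal 1970] when $A$ is discrete, or locally compact and locally contractible. Austin also found representatives that are continuous on a dense $G_\delta$ set of full measure [Austin 2011]. These arguments use Haar measure.

For general Polish groups, degree one is the theorem of [Pettis 1950], and degree two belongs to the extension theory of [Brown 1971]. Lupini showed that Borel-definable homomorphisms between quotients of abelian Polish groups are spans of continuous homomorphisms [Lupini 2024]. This is a low-degree instance of the principle used here.

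The theory defined by local sections is developed in [Lichtenbaum 2009, Flach 2008], and [Wagemann-Wockel 2015] relates Segal's theory to locally continuous cochains. Condensed group cohomology is compared with continuous cohomology and with classifying spaces in [Brink 2025].

Several of our ingredients have ancestors. Coning off cycles by a point in general position is familiar from homological stability, and a measure-theoretic form of it appears in Moore's work. Lemma A.1 is a standard construction of a Milyutin map; see [RSS 1993]. The iteration in Lemma A.3 follows the proof of Theorem 3.3 in [Scholze 2019]. From [Roberts 2012] we take the method rather than a theorem: choose the pretopology to suit the weak equivalences, represent maps by spans over a cofinal family of covers, and compare pretopologies through their covers.

## 3. Sites

Let $\mathbf{Pol}$ be the category of Polish spaces and continuous maps, replaced by a small equivalent category when necessary. It has finite limits and countable coproducts. We write $C(X,Y)$ for its hom-sets. A space is *zero-dimensional* if it has a base of clopen sets.

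**Definition 3.1.** The covering families of $J$ are the countable, jointly surjective families of open maps. Those of $\mathcal O$ are the countable open covers. A *cover* is a continuous open surjection.

Both pretopologies are subcanonical. *Sheaf* means $J$-sheaf unless stated otherwise, and a space is identified with the sheaf it represents. We write $\mathbb Z[X]$ for the free abelian sheaf on $X$. For a map $T\to X$, let
$$T^{[k]}=T\times_X\cdots\times_XT\qquad(k+1\text{ factors}).$$
Thus $T^{[\bullet]}$ is the nerve of the Čech groupoid. If $T$ is zero-dimensional, so is each $T^{[k]}$.

We use the following known facts.

- **(P1)** Every Polish space has a cover by a zero-dimensional Polish space [Kechris 1995, 7.14].
- **(P2)** Let $p\colon T\to X$ be a cover, and let $Q$ be zero-dimensional Polish or profinite. Then every continuous map $Q\to X$ lifts to $T$. This is the zero-dimensional selection theorem of [Michael 1956], applied to the lower semicontinuous family of fibres of $p$.
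- **(P3)** Every cover has a Borel section [Kechris 1995, 12.13].
- **(P4)** A Borel, or Baire measurable, map between Polish spaces restricts to a continuous map on some dense $G_\delta$ set [Kechris 1995, 8.38].
- **(P5)** If $D\subset X\times Y$ is comeagre, then for comeagre many $y$ the set $\{x:(x,y)\in D\}$ is comeagre [Kechris 1995, 8.41].

The first two say that the site has enough projectives.

**Lemma 3.2.**

1. *If $Q$ is a zero-dimensional Polish space, then $F\mapsto F(Q)$ is exact on abelian sheaves.*
2. *Let $Y_\bullet\to Y_{-1}$ be an augmented semi-simplicial Polish space. Suppose that, for every zero-dimensional Polish $Q$, the augmented chain complex of the semi-simplicial set $C(Q,Y_\bullet)$ is exact. Then $\mathbb Z[Y_\bullet]$ is a resolution of $\mathbb Z[Y_{-1}]$.*

*Proof.* If $(U_i\to Q)$ is a covering family, then $\coprod U_i\to Q$ has a section by (P2). So the family is refined by a partition of $Q$ into clopen sets. Local lifts along an epimorphism of sheaves can be glued over such a partition, which proves (1).

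In (2), the homology presheaves of the complex of free abelian presheaves vanish on zero-dimensional spaces. By (P1) their sheafifications vanish, and sheafification is exact. ∎

## 4. Cohomology of internal groups

Fix a Polish group $G$. Let $\mathrm{Mod}(G)$ be the category of modules over the sheaf of rings $\mathbb Z[G]$. It is abelian with enough injectives, and each Polish $G$-module represents an object of it. If $G$ acts on $G\times X$ through the first factor, then $\mathrm{Hom}_G(\mathbb Z[G\times X],F)=F(X)$.

**Definition 4.1.** For $F\in\mathrm{Mod}(G)$ and $X$ Polish, put
$$H^n_J(G,F)=\mathrm{Ext}^n_G(\mathbb Z,F),\qquad H^q(X,F)=\mathrm{Ext}^q_G(\mathbb Z[G\times X],F).$$
The groups $H^n_{\mathcal O}(G,F)$ are defined in the same way using $\mathcal O$-sheaves.

**Lemma 4.2.**

1. *If $Q$ is zero-dimensional, then $\mathbb Z[G\times Q]$ is projective.*
2. *If $T\to X$ is a cover, then $\mathbb Z[G\times T^{[\bullet]}]$ resolves $\mathbb Z[G\times X]$. If $T$ is also zero-dimensional, then $H^*(X,F)$ is the cohomology of $F(T^{[\bullet]})$.*
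3. *If $F\to I^\bullet$ is an injective resolution, then the double complex $I^q(G^p)$ computes $H^*_J(G,F)$. The resulting natural map from the cohomology of the bar complex $F(G^\bullet)$ to $H^*_J(G,F)$ is an isomorphism if $H^q(G^p,F)=0$ for all $p\geq0$ and $q>0$.*

*Proof.* Part (1) is Lemma 3.2(1). For (2), if $Q$ is zero-dimensional then $C(Q,G\times T^{[\bullet]})$ is the Čech nerve of a surjection of sets, by (P2). Lemma 3.2(2) therefore applies.

For (3), the complex $\mathbb Z[G^{\bullet+1}]$ resolves $\mathbb Z$, since inserting the identity element contracts it. Moreover $G^{p+1}$ with the diagonal action is isomorphic to $G\times G^p$. Both claims follow from the two spectral sequences of $\mathrm{Hom}_G(\mathbb Z[G^{\bullet+1}],I^\bullet)$. ∎

In particular, $H^q(X,F)$ does not depend on the action of $G$.

**Example 4.3.** Let $A$ be an abelian Polish group. A continuous 1-cocycle on $T^{[\bullet]}$ is a functor from the Čech groupoid of $T\to X$ to the one-object groupoid $\mathbf BA$. So $H^1(X,A)$ is the set of isomorphism classes of anafunctors from $X$ to $\mathbf BA$, in the sense of [Roberts 2012].

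Part (3) of the lemma holds for $\mathcal O$ too. An injective $\mathcal O$-sheaf of modules restricts to a flabby sheaf on each $G^p$, and restriction is exact. Hence $H^*_{\mathcal O}(G,A)$ is the cohomology of the simplicial space $G^\bullet$ with coefficients in the sheaves of continuous $A$-valued functions [Deligne 1974, 5.2].

For a Polish $G$-module $A$, let $A^B(X)$ be the group of Borel maps $X\to A$, with $C(X,G)$ acting pointwise.

**Lemma 4.4.** *The presheaf $A^B$ is an object of $\mathrm{Mod}(G)$, and $H^q(X,A^B)=0$ for $q>0$. Consequently $H^*_J(G,A^B)\cong H^*_{\rm Bor}(G,A)$.*

*Proof.* The presheaf takes countable coproducts to products. Let $p\colon T\to X$ be a cover, with a Borel section $\sigma$ given by (P3). A Borel map $f$ on $T$ that is constant on fibres descends to the Borel map $f\sigma$. So $A^B$ is a sheaf.

If $f$ is a Borel cocycle on $T^{[q]}$ with $q>0$, then $f$ is the coboundary of the Borel cochain
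$$(t_1,\dots,t_q)\mapsto f(\sigma p(t_1),t_1,\dots,t_q).$$
Now apply Lemma 4.2. ∎

The inclusion $A\to A^B$ therefore induces a natural *comparison map*
$$\beta\colon H^*_J(G,A)\longrightarrow H^*_{\rm Bor}(G,A).$$
Its composite with $H^*_{\rm cts}(G,A)\to H^*_J(G,A)$ is induced by the inclusion of cochains.

## 5. Generic resolutions

Let $G$ act diagonally on $G^{k+1}$. An invariant subset $Y$ is isomorphic as a $G$-space to $G\times\bar Y$, where
$$\bar Y=\{y\in Y:y_0=1\}\subset G^k.$$
It is a dense $G_\delta$ set exactly when $\bar Y$ is. The face map $d_i$ omits the $i$th coordinate.

**Definition 5.1.** A *generic resolution* of $G$ is a sequence of invariant dense $G_\delta$ sets $Y_k\subset G^{k+1}$, for $k\geq0$, such that:

- (a) $d_i(Y_k)\subset Y_{k-1}$ for $k\geq1$ and all $i$;
- (b) for every $y\in Y_k$, the set $\{g\in G:(g,y)\in Y_{k+1}\}$ is dense in $G$;
- (c) each $\bar Y_k$ is zero-dimensional.

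Condition (b) is required of every $y\in Y_k$, not just of generic ones.

**Lemma 5.2.** *Given invariant dense $G_\delta$ sets $D_k\subset G^{k+1}$, there is a generic resolution with $Y_k\subset D_k$ for all $k$.*

*Proof.* Remove from $\bar D_k$ the boundaries of the members of a countable base of $G^k$. What remains is a zero-dimensional dense $G_\delta$ set. Let $Y^0_k\subset D_k$ be the corresponding invariant set.

Recursively, let $Y^{m+1}_k$ consist of those $y\in Y^m_k$ such that

- $d_iy\in Y^m_{k-1}$ for all $i$, if $k\geq1$; and
- $\{g:(g,y)\in Y^m_{k+1}\}$ is comeagre in $G$.

We claim that each $Y^m_k$ is an invariant dense $G_\delta$ set. Both conditions are invariant. The first defines a dense $G_\delta$ set, because the $d_i$ are continuous and open. The second defines a comeagre set by (P5).

To see that the second also defines a $G_\delta$ set, write $Y^m_{k+1}=\bigcap_jO_j$ with each $O_j$ open. The condition says that, for every $j$ and every nonempty basic open $U\subset G$, there is $g\in U$ with $(g,y)\in O_j$. For fixed $j$ and $U$ this is an open condition on $y$. This proves the claim.

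Put $Y_k=\bigcap_mY^m_k$. Conditions (a) and (c) are immediate. For $y\in Y_k$, the set in (b) is a countable intersection of comeagre sets, and so is dense. ∎

In particular, generic resolutions exist, and any two contain a third.

**Proposition 5.3.** *If $Y$ is a generic resolution, then $\mathbb Z[Y_\bullet]$ is a projective resolution of $\mathbb Z$ in $\mathrm{Mod}(G)$.*

*Proof.* Each $\mathbb Z[Y_k]\cong\mathbb Z[G\times\bar Y_k]$ is projective, by (c) and Lemma 4.2(1). For exactness we use Lemma 3.2(2), with $Y_{-1}$ a point. The augmentation is onto because $Y_0=G$.

Let $Q$ be a zero-dimensional Polish space, and let
$$z=\sum_{j=1}^rn_jy_j,\qquad y_j\in C(Q,Y_k),$$
be a cycle of the augmented complex. Consider the space of all possible cone points,
$$W=\{(g,q)\in G\times Q:(g,y_j(q))\in Y_{k+1}\text{ for }j=1,\dots,r\}.$$
It is a $G_\delta$ subset of $G\times Q$, hence Polish. By (b), its fibre over each $q$ is a finite intersection of dense $G_\delta$ subsets of $G$, and so is dense. Therefore, for $U\subset G$ open and nonempty and $U'\subset Q$ open, the image of $W\cap(U\times U')$ in $Q$ is all of $U'$. Thus $W\to Q$ is a cover.

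By (P2) there is a continuous $g\colon Q\to G$ with $(g,y_j)\in C(Q,Y_{k+1})$ for all $j$. In the chain complex of $C(Q,G^{\bullet+1})$, which contains ours as a subcomplex, we have
$$\partial\sum_jn_j(g,y_j)=z-(g,\partial z)=z.$$
So $z$ is a boundary. ∎

**Corollary 5.4.** *For $F\in\mathrm{Mod}(G)$, the complex $\mathrm{Hom}_G(\mathbb Z[Y_\bullet],F)$ computes $H^*_J(G,F)$. If $Y'\subset Y$ are generic resolutions, then restriction from $Y$ to $Y'$ is a quasi-isomorphism.*

Write $C_G(Y_\bullet,A)$ and $B_G(Y_\bullet,A)$ for the complexes of continuous and of Borel equivariant maps $Y_k\to A$. These are the complexes of the corollary for $F=A$ and $F=A^B$.

**Definition 5.5.** An *anacocycle* of degree $n$ is a generic resolution $Y$ together with a cocycle in $C_G(Y_n,A)$.

An anacocycle is a higher analogue of an anafunctor. It is a span whose left leg is the inclusion of $Y_\bullet/G$ into the nerve of $G$. The proof of Proposition 5.3 shows that this leg is a weak equivalence, by making the necessary choices on the cover $W$. By Corollary 5.4, $H^n_J(G,A)$ is the group of anacocycles modulo restriction and coboundaries.

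## 6. Borel cocycles are anacocycles

The following is a more precise form of Theorem 1.1.

**Theorem 6.1.** *Let $G$ be a Polish group, $A$ a Polish $G$-module and $Y$ a generic resolution. Then the inclusion and the restriction*
$$C_G(Y_\bullet,A)\longrightarrow B_G(Y_\bullet,A)\longleftarrow B_G(G^{\bullet+1},A)$$
*are quasi-isomorphisms. Hence $\beta\colon H^*_J(G,A)\to H^*_{\rm Bor}(G,A)$ is an isomorphism.*

*Proof.* The inclusion $\mathbb Z[Y_\bullet]\to\mathbb Z[G^{\bullet+1}]$ is a map of resolutions of $\mathbb Z$. By Lemma 4.4, the terms of both are acyclic for $\mathrm{Hom}_G(-,A^B)$. So the right-hand map is a quasi-isomorphism, and the left-hand map induces $\beta$.

The generic resolutions $Y'\subset Y$ form a directed set under reverse inclusion. Consider the commutative square
$$\begin{array}{ccc}
C_G(Y_\bullet,A)&\longrightarrow&B_G(Y_\bullet,A)\\
\downarrow&&\downarrow\\
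\varinjlim_{Y'}C_G(Y'_\bullet,A)&\longrightarrow&\varinjlim_{Y'}B_G(Y'_\bullet,A).
\end{array}$$
The vertical maps are quasi-isomorphisms, by Corollary 5.4 and the exactness of directed colimits. The bottom map is injective, and it remains to show that it is surjective.

Let $f\colon Y'_n\to A$ be Borel and equivariant. By (P4), $f$ is continuous on a dense $G_\delta$ subset $\bar D$ of $\bar Y'_n$. This set is also a dense $G_\delta$ in $G^n$. Since the action on $A$ is jointly continuous, $f$ is continuous on the invariant set $D\cong G\times\bar D$. Lemma 5.2 gives a generic resolution $Y''\subset Y'$ with $Y''_n\subset D$, and the restriction of $f$ to $Y''_n$ is continuous. ∎

By (P4) and Lemma 5.2, the colimit in this proof is the complex of Baire measurable cochains $G^n\to A$ modulo agreement on comeagre sets. This gives the counterpart, for Baire category, of Moore's theorem on null sets.

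**Corollary 6.2.** *Borel cohomology of a Polish group is computed by Baire measurable cochains modulo meagre sets. It is the restriction to Polish modules of a derived functor on an abelian category with enough projectives and injectives.*

## 7. Comparison with other sites

Throughout this section $A$ is a Polish $G$-module and $A\to I^\bullet$ is an injective resolution in $\mathrm{Mod}(G)$. A continuous map is *perfect* if it is closed and has compact fibres. Perfect surjections need not be covers, but they compute the same cohomology with coefficients in $A$.

**Proposition 7.1.** *Let $S\to X$ be a perfect surjection of Polish spaces, with $S$ zero-dimensional. Then*
$$I^\bullet(X)\to\mathrm{Tot}\,I^\bullet(S^{[\bullet]})$$
*is a quasi-isomorphism. Hence $H^*(X,A)$ is the cohomology of $C(S^{[\bullet]},A)$, compatibly with restriction to open subsets of $X$.*

*Proof.* Say that a map $T\to X$ is *of descent* if $I^\bullet(X)\to\mathrm{Tot}\,I^\bullet(T^{[\bullet]})$ is a quasi-isomorphism. Covers are of descent, by Lemma 4.2(2). For zero-dimensional $Q$, the map $C(Q,A)\to I^\bullet(Q)$ is a quasi-isomorphism. So perfect surjections between zero-dimensional Polish spaces are of descent, by Lemma A.3.

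Choose a cover $P\to X$ with $P$ zero-dimensional, and form the commutative square
$$\begin{array}{ccc}
I^\bullet(X)&\longrightarrow&\mathrm{Tot}\,I^\bullet(S^{[\bullet]})\\
\downarrow&&\downarrow\\
\mathrm{Tot}\,I^\bullet(P^{[\bullet]})&\longrightarrow&\mathrm{Tot}\,I^\bullet(P^{[\bullet]}\times_XS^{[\bullet]}).
\end{array}$$
The vertical maps are quasi-isomorphisms, because $P\to X$ and all the maps $P\times_XS^{[q]}\to S^{[q]}$ are covers. So is the bottom map, because each $P^{[p]}\times_XS\to P^{[p]}$ is a perfect surjection of zero-dimensional spaces. Hence so is the top map. The last assertion follows because every $S^{[q]}$ is zero-dimensional. ∎

Call an abelian Polish group $A$ *locally acyclic* if, for every Polish $X$ and every $q>0$, each class in $H^q(X,A)$ vanishes on some neighbourhood of each point of $X$.

**Proposition 7.2.** *If $V$ is a separable Fréchet space, then $H^q(X,V)=0$ for all Polish $X$ and all $q>0$. Every group of Lie type is locally acyclic.*

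*Proof.* Take $\pi\colon S\to X$ and the measures $\mu_x$ of Lemma A.1. By Proposition 7.1, a class in $H^q(X,V)$ is represented by a continuous cocycle $f\colon S^{[q]}\to V$. The cochain
$$h(s_1,\dots,s_q)=\int f(s,s_1,\dots,s_q)\,d\mu_{\pi(s_1)}(s)$$
is continuous by Lemma A.1. Integrating the cocycle identity gives $\delta h=f$.

Next let $A$ be countable and discrete, with the metric taking the values $0$ and $1$. Lemma A.2 with $\varepsilon=1/2$ shows that every cocycle $S^{[q]}\to A$ is a coboundary near each point of $X$. So $A$ is locally acyclic.

Finally, let $0\to A'\to A\to A''\to0$ be an exact sequence of abelian Polish groups. By the open mapping theorem it is an exact sequence of sheaves. The long exact sequence shows that $A$ is locally acyclic if $A'$ and $A''$ are, and that $A''$ is locally acyclic if $A'$ and $A$ are. This deals first with $V/\Gamma$, and then with every group of Lie type. ∎

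*Proof of Theorem 1.2.* In case (1) we have $H^q(G^p,A)=0$ for $q>0$, by Proposition 7.2 or Lemma 4.2(1). Now apply Lemma 4.2(3) and Theorem 6.1.

For (2), the inclusion of $\mathrm{Mod}(G)$ into the category of $\mathcal O$-sheaves of modules has an exact left adjoint, so it preserves injectives. The cohomology presheaves of $I^\bullet$ are $X\mapsto H^q(X,A)$. For $q>0$ their $\mathcal O$-sheafifications vanish, by Proposition 7.2. Thus $I^\bullet$ is an injective resolution of $A$ for $\mathcal O$ as well, and $\mathrm{Hom}_G(\mathbb Z,I^\bullet)$ computes both $H^*_{\mathcal O}$ and $H^*_J$. Apply Theorem 6.1.

In case (3), $H^*_{\mathcal O}(G,A)$ is the cohomology of the simplicial space $G^\bullet$ with constant coefficients. Each $G^p$ is metrisable and locally contractible, so its sheaf cohomology is computed functorially by singular cochains. The resulting double complex computes the singular cohomology of the fat realisation $BG$ [Dupont 1978, chapter 5]. ∎

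We turn to condensed cohomology [Scholze 2019]. Take as site either the metrisable profinite sets, or those of cardinality below a fixed uncountable strong limit cardinal. The covering families are the finite jointly surjective families. A Polish space $X$ defines a sheaf $\underline X=C(-,X)$, and
$$H^n_{\rm cond}(G,A)=\mathrm{Ext}^n_{\mathbb Z[\underline G]}(\mathbb Z,\underline A).$$
The following proof applies to either choice of site.

*Proof of Theorem 1.3.* The functor $X\mapsto\underline X$ preserves finite limits. By (P2) it takes $J$-covering families to jointly epimorphic families. It therefore defines a geometric morphism $u$, with $(u_*F)(X)=\mathrm{Hom}(\underline X,F)$. On modules, $u_*$ has an exact left adjoint and so preserves injectives.

Let $\underline A\to K^\bullet$ be an injective resolution over $\mathbb Z[\underline G]$, and put $L^\bullet=u_*K^\bullet$. The map $A\to L^0$ extends to a chain map $I^\bullet\to L^\bullet$. The bar resolutions show that the double complexes $I^q(G^p)$ and $L^q(G^p)$ compute $H^*_J(G,A)$ and $H^*_{\rm cond}(G,A)$. By Theorem 6.1, it suffices to prove that
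$$I^\bullet(X)\longrightarrow L^\bullet(X)\tag{$*$}$$
is a quasi-isomorphism for every locally compact Polish $X$. The cohomology of the right-hand side is the condensed cohomology of $\underline X$ with coefficients in $\underline A$.

By Lemma A.3, the higher Čech cohomology of $\underline A$ vanishes for every covering of a profinite set. Cartan's criterion [Stacks project, Tag 03F9] then shows that $\underline A$ has no higher cohomology on profinite sets. A zero-dimensional locally compact Polish space $X$ is a countable disjoint union of metrisable profinite sets. For such $X$, both sides of $(*)$ therefore have cohomology $C(X,A)$, concentrated in degree zero.

For general locally compact $X$, take $S\to X$ from Lemma A.1. Every $S^{[q]}$ is zero-dimensional and locally compact. The map $\underline S\to\underline X$ is an epimorphism, since the pullback of $S$ along a map from a profinite set is a profinite set surjecting onto it. So $L^\bullet(X)\to\mathrm{Tot}\,L^\bullet(S^{[\bullet]})$ is a quasi-isomorphism. The same holds for $I^\bullet$ by Proposition 7.1. The general case of $(*)$ now follows from the zero-dimensional case. ∎

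We make no claim about condensed cohomology when $G$ is not locally compact.

## 8. Examples

Closed subgroups of the infinite symmetric group are zero-dimensional. By Theorem 1.2(1), Borel and continuous cohomology agree for the automorphism group of any countable structure, with any Polish coefficients.

Let $M$ be a closed smooth manifold. The group $\mathrm{Diff}(M)$ is Polish and locally contractible, so
$$H^*_{\rm Bor}(\mathrm{Diff}(M),\mathbb Z)\cong H^*(B\mathrm{Diff}(M);\mathbb Z),\qquad H^*_{\rm Bor}(\mathrm{Diff}(M),\mathbb R)\cong H^*_{\rm cts}(\mathrm{Diff}(M),\mathbb R).$$
Thus the integral Borel classes are exactly the characteristic classes of smooth $M$-bundles.

For homeomorphisms one obtains more. Write $G^\delta$ for the abstract group underlying $G$.

**Corollary 8.1.** *Let $G=\mathrm{Homeo}(M)$, and let $A$ be countable and discrete with trivial action. Then $H^*_{\rm Bor}(G,A)\to H^*(G^\delta,A)$ is an isomorphism. In particular, every abstract cocycle is cohomologous to a Borel cocycle.*

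*Proof.* The group $G$ is locally contractible [Edwards-Kirby 1971]. The comparisons in Theorem 1.2 commute with evaluation of sheaves at the one-point space. So they identify our map with the one induced by $BG^\delta\to BG$. That map is a homology isomorphism, by the Mather–Thurston theorem [Thurston 1974, McDuff 1980]. ∎

Our last example shows that the Fréchet hypothesis in Theorem 1.2(1) cannot be weakened by dropping local convexity.

*Proof of Theorem 1.4.* We begin with a gauge on each $\mathbb R^n$, $n\geq1$. For $0<\delta<1$, put
$$c(t)=\max\bigl(|t|,\min(1,|t|/\delta)\bigr).$$
This function is continuous, subadditive and non-decreasing in $|t|$. Let $\Sigma_n=\{-1,0,1\}^n$, and define
$$N_n(x)=\inf\Bigl\{\sum_{v\in\Sigma_n}c(t_v):x=\sum_{v\in\Sigma_n}t_vv\Bigr\}.$$
Then $N_n$ is subadditive, $N_n(tx)\leq N_n(x)$ for $|t|\leq1$, and
$$\|x\|_\infty\leq N_n(x)\leq\sum_ic(x_i).$$
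So $N_n$ defines a complete metric inducing the usual topology. Each $z\in\mathbb Z^n$ is a sum of $\|z\|_\infty$ elements of $\Sigma_n$, so
$$N_n(z)\leq\|z\|_\infty\qquad(z\in\mathbb Z^n).\tag{1}$$

If $N_n(x)<n$, then $x=\sum t_vv$ with all $|t_v|<n$, and with fewer than $n$ coefficients satisfying $|t_v|\geq\delta$. Hence $x$ lies within sup-distance $3^n\delta$ of
$$\bigcup_{F\subset\Sigma_n,\ |F|<n}\Bigl\{\sum_{v\in F}t_vv:|t_v|\leq n\Bigr\}.$$
This is a compact null set which does not depend on $\delta$. We can therefore fix $\delta=\delta_n$ so small that
$$\mathrm{vol}\{x\in\mathbb R^n:N_n(x)<n\}<1.\tag{2}$$

Now define
$$A=\Bigl\{a\in\prod_n\mathbb R^n:\tfrac1nN_n(a_n)\to0\Bigr\},\qquad W=\Bigl\{w\in\prod_n\mathbb R^n:\tfrac1n\|w_n\|_\infty\to0\Bigr\},$$
with the metrics given by $|a|=\sup_nN_n(a_n)/n$ and $\|w\|=\sup_n\|w_n\|_\infty/n$. Both are separable and complete. We have $|ta|\leq|a|$ for $|t|\leq1$, and $|ta|\to0$ as $t\to0$ for each $a$. So $A$ is a topological vector space. In particular it is contractible and locally contractible.

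Write $G=\prod_n\mathbb R^n/\mathbb Z^n$. The homomorphism $W\to G$, $w\mapsto\bar w$, is continuous and onto, with kernel $\Lambda=W\cap\prod_n\mathbb Z^n$. By (1), the inclusion $\Lambda\to A$ is continuous. Hence
$$E=(A\times W)\big/\{(z,-z):z\in\Lambda\}$$
is an abelian Polish group, and $0\to A\to E\to G\to0$ is exact. By the open mapping theorem, $A$ embeds in $E$ and $E\to G$ is a cover.

We claim that $E\to G$ has no continuous section. Suppose $s$ is one, normalised so that $s(0)=0$. Then
$$\theta(w)=[(0,w)]-s(\bar w)$$
defines a continuous map $W\to A$ with $\theta(0)=0$, and $\theta(w+z)=\theta(w)+z$ for $z\in\Lambda$. Restrict $\theta$ to the $n$th summand and take its $n$th component. This gives a continuous map $\theta_n\colon\mathbb R^n\to\mathbb R^n$ with $\theta_n(x+z)=\theta_n(x)+z$ for $z\in\mathbb Z^n$.

The unit cube of the $n$th summand lies in the closed ball of radius $1/n$ in $W$. By continuity of $\theta$ at $0$, for large $n$ we have
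$$\theta_n([0,1]^n)\subset\{N_n<n\}.$$
But $\theta_n$ induces a self-map of $\mathbb R^n/\mathbb Z^n$ homotopic to the identity, which must be surjective. So $\theta_n([0,1]^n)$ has volume at least $1$. This contradicts (2) and proves the claim.

By (P3), $E\to G$ has a Borel section, and this determines a class in $H^2_{\rm Bor}(G,A)$. Suppose the class had a continuous representative $f$. After modifying the section by a Borel map $G\to A$, we would have a Borel section $s$ with
$$s(g)+s(h)-s(g+h)=f(g,h).$$
By (P4), $s$ is continuous on a dense $G_\delta$ set $D$. Given $g_k\to g$, the Baire category theorem provides $h$ such that $g+h$ and all the $g_k+h$ lie in $D$. Then
$$s(g_k)=f(g_k,h)+s(g_k+h)-s(h)\longrightarrow s(g).$$
So $s$ is continuous, contrary to the claim.

Finally, the sheaves of continuous $A$-valued functions on the spaces $G^p$ are modules over the real-valued continuous functions, and so are acyclic. Thus $H^*_{\mathcal O}(G,A)=H^*_{\rm cts}(G,A)$. Segal's cohomology of a contractible module is also computed by continuous cochains [Segal 1970, section 3]. ∎

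## Appendix A. Perfect maps

**Lemma A.1.** *For every Polish space $X$ there are a zero-dimensional Polish space $S$, a perfect surjection $\pi\colon S\to X$, and probability measures $\mu_x$ on the fibres $S_x$, with the following property. If $p\colon R\to X$ is a map of Polish spaces, $V$ is a Fréchet space and $f\colon S\times_XR\to V$ is continuous, then*
$$r\mapsto\int f(s,r)\,d\mu_{p(r)}(s)$$
*is continuous.*

*Proof.* Fix a metric on $X$. For each $n$, choose a partition of unity $(\rho_{n,i})_{i\in\mathbb N}$ whose supports $F_{n,i}$ form a locally finite family of sets of diameter at most $2^{-n}$. Put
$$S=\{(x,a)\in X\times\mathbb N^{\mathbb N}:x\in F_{n,a_n}\text{ for all }n\}.$$
This is a closed subspace, so it is Polish. The coordinate $x$ is a continuous function of $a$, so $S$ embeds in $\mathbb N^{\mathbb N}$ and is zero-dimensional.

The projection $\pi\colon S\to X$ is onto. A compact set $K\subset X$ meets only finitely many $F_{n,i}$ for each $n$. So $\pi^{-1}(K)$ is closed in the product of $K$ with a sequence of finite sets, and is compact. As $X$ is metrisable, $\pi$ is perfect.

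Let $\mu_x$ be the product measure under which $a_n=i$ has probability $\rho_{n,i}(x)$. It is carried by $S_x$, and the measure of each cylinder set depends continuously on $x$.

Suppose $r_k\to r$, and let $R_0$ consist of the $r_k$ and $r$. The measures $\mu_{p(r_k)}\times\delta_{r_k}$ then converge weakly to $\mu_{p(r)}\times\delta_r$ on the compact space $S\times_XR_0$. On that space, $f$ can be approximated uniformly, in any given continuous seminorm, by finite sums of continuous scalar functions times vectors. So the integrals converge. ∎

Give an abelian Polish group $A$ a complete invariant metric bounded by $1$. For an $A$-valued function $f$, let $\|f\|$ be the supremum of the distances of its values from $0$.

**Lemma A.2.** *Let $\pi\colon T\to X$ be a perfect surjection of Hausdorff spaces, with $T$ zero-dimensional. Let $f\colon T^{[q]}\to A$ be a continuous cocycle with $q\geq1$, let $x\in X$, and let $\varepsilon>0$. Then, over some open neighbourhood $U$ of $x$, there is a continuous $(q-1)$-cochain $h$ with $\|h\|\leq\|f\|$ and $\|f-\delta h\|\leq\varepsilon$.*

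*Proof.* Cover the compact set $T_x^{q+1}$ by finitely many products of clopen subsets of $T$, chosen so that $f$ varies by at most $\varepsilon$ on the intersection of each with $T^{[q]}$. The sides of these products generate a finite Boolean algebra. Let $B_1,\dots,B_m$ be those of its atoms that meet $T_x$. Every product $B_{i_0}\times\dots\times B_{i_q}$ meets $T_x^{q+1}$, and so lies inside one of the chosen products.

Since $\pi$ is closed, there is an open $U\ni x$ with $\pi^{-1}(U)\subset\bigcup B_i$. Choose $b_i\in B_i\cap T_x$. Let $\rho\colon\pi^{-1}(U)\to T_x$ be the locally constant map with value $b_i$ on $B_i$, and put
$$h(t_1,\dots,t_q)=f(b_1,\rho t_1,\dots,\rho t_q).$$
Clearly $\|h\|\leq\|f\|$. The cocycle identity gives
$$\delta h(t_0,\dots,t_q)=f(\rho t_0,\dots,\rho t_q),$$
which is within $\varepsilon$ of $f(t_0,\dots,t_q)$. ∎

**Lemma A.3.** *Let $T\to Q$ be a perfect surjection, where $T$ and $Q$ are both zero-dimensional Polish or both profinite. Then*
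$$0\to C(Q,A)\to C(T,A)\to C(T^{[1]},A)\to\cdots$$
*is exact.*

*Proof.* Exactness at the first two terms holds because $T\to Q$ is a quotient map. Every open cover of $Q$ is refined by a partition into clopen sets. So the cochains of Lemma A.2 can be patched, and that lemma holds with $U=Q$.

Given a cocycle $f_0$ of positive degree, choose recursively $h_m$ and $f_{m+1}=f_m-\delta h_m$ with
$$\|h_m\|\leq\|f_m\|,\qquad\|f_{m+1}\|\leq2^{-m-1}.$$
The series $h=\sum_mh_m$ converges uniformly to a continuous cochain, and $\delta h=f_0$. ∎

## References

[Austin 2011] T. Austin, *On discontinuities of cocycles in cohomology theories for topological groups*, preprint (2011).

[Austin-Moore 2013] T. Austin and C. C. Moore, *Continuity properties of measurable group cohomology*, Math. Ann. **356** (2013), 885–937.

[Bartels 2006] T. Bartels, *Higher gauge theory I: 2-Bundles*, Ph.D. thesis, University of California Riverside, 2006.

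[Brink 2025] E. Brink, *Condensed group cohomology*, preprint (2025).

[Brown 1971] L. G. Brown, *Extensions of topological groups*, Pacific J. Math. **39** (1971), 71–78.

[Deligne 1974] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS **44** (1974), 5–77.

[Dupont 1978] J. L. Dupont, *Curvature and characteristic classes*, Lecture Notes in Math. 640, Springer, 1978.

[Edwards-Kirby 1971] R. D. Edwards and R. C. Kirby, *Deformations of spaces of imbeddings*, Ann. of Math. **93** (1971), 63–88.

[Flach 2008] M. Flach, *Cohomology of topological groups with applications to the Weil group*, Compos. Math. **144** (2008), 633–656.

[Kechris 1995] A. S. Kechris, *Classical descriptive set theory*, Graduate Texts in Math. 156, Springer, 1995.

[Lichtenbaum 2009] S. Lichtenbaum, *The Weil-étale topology for number rings*, Ann. of Math. **170** (2009), 657–683.

[Lupini 2024] M. Lupini, *(Looking for) the heart of abelian Polish groups*, Adv. Math. **453** (2024).

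[Makkai 1996] M. Makkai, *Avoiding the axiom of choice in general category theory*, J. Pure Appl. Algebra **108** (1996), 109–173.

[McDuff 1980] D. McDuff, *The homology of some groups of diffeomorphisms*, Comment. Math. Helv. **55** (1980), 97–129.

[Michael 1956] E. Michael, *Selected selection theorems*, Amer. Math. Monthly **63** (1956), 233–238.

[Moore 1976] C. C. Moore, *Group extensions and cohomology for locally compact groups III*, Trans. Amer. Math. Soc. **221** (1976), 1–33.

[Pettis 1950] B. J. Pettis, *On continuity and openness of homomorphisms in topological groups*, Ann. of Math. **52** (1950), 293–308.

[Roberts 2012] D. M. Roberts, *Internal categories, anafunctors and localisations*, Theory Appl. Categ. **26** (2012), no. 29, 788–829.

[RSS 1993] D. Repovš, P. V. Semenov and E. V. Ščepin, *On zero-dimensional Milutin maps and Michael selection theorems*, Topology Appl. **54** (1993), 77–83.

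[Scholze 2019] P. Scholze, *Lectures on condensed mathematics* (joint work with D. Clausen), lecture notes, Bonn, 2019.

[Segal 1970] G. Segal, *Cohomology of topological groups*, Symposia Mathematica IV, Academic Press, 1970, 377–387.

[Stacks project] The Stacks project authors, *Stacks project*, https://stacks.math.columbia.edu.

[Thurston 1974] W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. **80** (1974), 304–307.

[Wagemann-Wockel 2015] F. Wagemann and C. Wockel, *A cocycle model for topological and Lie group cohomology*, Trans. Amer. Math. Soc. **367** (2015), 1871–1909.

[Wigner 1973] D. Wigner, *Algebraic cohomology of topological groups*, Trans. Amer. Math. Soc. **178** (1973), 83–93.
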